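\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\de}{\partial}
\newcommand{\Emb}{\overline{\operatorname{Emb}}_\de}

\begin{document}
\title[Odd Jacobi diagrams in even dimensions]
{Odd Jacobi Diagrams in Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd Vassiliev conjecture, recently proved at four loops by
Kuperberg, has a counterpart for the Jacobi diagrams which govern
embeddings in even dimensions. We show that this counterpart fails at
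four loops, for every odd number of legs from nine on and by an amount
which grows at least linearly. The diagrams are detected by an explicit
$9\times9$ determinant attached to a pair of local systems on a graph.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}
The odd Vassiliev conjecture asserts that a Jacobi diagram with an odd
number of legs vanishes modulo the AS and IHX relations or,
equivalently, that rational Vassiliev invariants do not see the
orientation of a knot. Up to two loops it follows from the symmetries of
the graphs. It was proved at three loops by Moskovich and Ohtsuki
\cite{MO} and at four loops by Kuperberg \cite{K}.

This note is concerned with the same question for the other sign
convention in the theory of graph complexes, the one which arises for
long embeddings of even dimension and even codimension \cite{AT}.
We should say at once that we do not decide the conjecture for knots
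in 3-space.

By a {\em diagram} we mean a finite connected graph whose vertices are
univalent or trivalent, together with an ordering of all its edges.
Multiple edges and edges with equal ends are allowed. The edges which
end in a univalent vertex are the {\em legs}, and the first Betti number
is the {\em loop order}.

\begin{Def}
We write $\cB_{g,n}$ for the complex vector space spanned by the
isomorphism classes of diagrams of loop order $g$ with $n$ legs, modulo
the following relations.
\begin{enumerate}
\item Reordering the edges multiplies a diagram by the sign of the
permutation.
\item (IHX) Let $G$ be as above, except that it has one 4-valent vertex.
Split this vertex into two trivalent ones in the three possible ways,
and each time put the new edge first. Then the sum of the three
diagrams is zero.
\end{enumerate}
\end{Def}

With these signs a wheel is killed by its reflections when the number
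of its legs is even, while at two loops the involution which acts as
$-1$ on the homology of the graph kills the diagrams with an odd number
of legs (see \cite{AT} and \cite{CCTW} for the complete computations).
The two conventions differ by an orientation of the first homology, on
which $-1$ acts by $(-1)^g$. Thus, when $g$ is even, the counterpart of
the odd Vassiliev conjecture reads exactly like the original:
\begin{equation}
\cB_{g,n}=0\quad\text{for $n$ odd.}
\label{odd}
\end{equation}
The first case which is not settled by symmetry is $g=4$, the loop order
of Kuperberg's theorem. Here the answer is the opposite one.

Call {\em necklace} the trivalent graph formed by three double edges
which are joined in a ring by three simple edges. It has loop order 4.
Let $N(i,j,k)$ be the diagram obtained by attaching $i$, $j$ and $k$
legs to one strand of the first, second and third double edge.

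\begin{Thm}
If $i,j,k\ge3$ are odd, then $N(i,j,k)\ne0$. Moreover, for every odd
$n\ge9$,
\begin{equation}
\dim\cB_{4,n}\ge\left\lfloor\frac{n-3}6\right\rfloor.
\label{bound}
\end{equation}
In particular \eqref{odd} is false.
\label{thm-1}
\end{Thm}

Individual groups with few loops and few legs have been found by
computer, see \cite{KWZ}; the content of the theorem is that the failure
persists, and grows, for all large $n$. A consequence for spaces of
embeddings is given in Corollary \ref{cor-emb}.

The proof occupies sections \ref{sec-det} and \ref{sec-neck}. Its first
step is to trade the legs for a cohomology class on a trivalent graph.
This device is familiar from the hair map of \cite{GK} and from
\cite{MO}, but since everything depends on the signs we go through it
here.

\begin{Def}
A {\em polynomial weight} of degree $n$ is a rule which assigns to
every connected trivalent graph $\Gamma$ of loop order 4, with ordered
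edges, a homogeneous polynomial $W(\Gamma)$ of degree $n$ on
$H^1(\Gamma;\bbC)$. We require $W$ to be natural under isomorphisms,
to be alternating in the order of the edges, and to satisfy
\begin{equation}
W(\Gamma_1)+W(\Gamma_2)+W(\Gamma_3)=0
\label{ihx}
\end{equation}
whenever $\Gamma_1,\Gamma_2,\Gamma_3$ are the three splittings, with the
new edge first, of a graph $\Gamma_0$ with one 4-valent vertex. In
\eqref{ihx} each $H^1(\Gamma_s)$ is identified with $H^1(\Gamma_0)$ by
contracting the new edge.
\end{Def}

A directed edge $e$ of $\Gamma$ determines the cochain which is $1$ on
$e$ and $0$ on the other edges. We denote by $\de_e$ the derivative in
the direction of its class.

Now let $D$ be a diagram of loop order 4 with $n$ legs. If some vertex
carries two legs, then $D$ has an odd automorphism and we set $w(D)=0$.
Otherwise $D$ is obtained from a trivalent graph $\Gamma$ by attaching
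$n_e$ legs to each edge $e$. Direct and order the edges of $\Gamma$.
Order the edges of $D$ by listing first the initial segments of the
edges of $\Gamma$, and then all the pairs
\[
(\text{a leg},\ \text{the segment which follows it}).
\]
The order in which the pairs are listed does not affect the sign. For
this ordering we put
\begin{equation}
w(D)=\prod_e\de_e^{\,n_e}\;W(\Gamma).
\label{defw}
\end{equation}

\begin{Lem}
Formula \eqref{defw} defines a linear function on $\cB_{4,n}$.
\label{lem-legs}
\end{Lem}

\begin{proof}
Reordering the edges of $\Gamma$ changes both sides by the same sign.
Reversing $e$ reverses the sequence of the $2n_e+1$ segments and legs
along $e$. This permutation has sign $(-1)^{n_e}$, and $\de_e^{\,n_e}$
changes by that sign as well. So $w$ is well defined and respects the
first relation.

Let $G$ be a graph giving rise to an IHX relation. If some vertex of $G$
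carries two legs, then $G$ has an odd automorphism and the relation is a
consequence of the first one. Otherwise the 4-valent vertex carries
either no leg or one leg.

In the former case the relation follows by differentiating \eqref{ihx}.

In the latter case let $D'$ be the diagram obtained by deleting that leg,
and order the edges of $G$ with the leg first. In each of the three
splittings the leg sits on one of the three half-edges at a vertex $v$
of $D'$, and the edges are ordered as
\[
(\text{the new edge},\ \text{the leg},\ \text{the edges of }D').
\]
Let $e$ be the edge of $\Gamma$ which contains this half-edge, directed
so as to leave $v$ through it. Moving the pair (new edge, leg) in front
of the segment which follows the leg is an even permutation, and so is
moving the pair (leg, segment) to the end. Hence the value of $w$ is
obtained by applying $\de_e$ to the expression \eqref{defw} formed for
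$D'$. The three cochains which occur add up to a coboundary, and so the
three values add up to zero.
\end{proof}

\section{The determinant}\label{sec-det}
Let $\Gamma$ be a connected trivalent graph of loop order 4. It has six
vertices and nine edges. We order the vertices, order and direct the
edges, and put $\epsilon_h=+1$ or $-1$ according as the half-edge $h$ is
the head or the tail of its edge $e(h)$.

Attach a number $t_h\in\bbC^\times$ to each half-edge. The cochain
$e\mapsto t_{\text{head}}/t_{\text{tail}}$ defines a rank one local
system $L\in H^1(\Gamma;\bbC^\times)$. Every local system arises in this
way, and two choices of $t$ give the same $L$ exactly when they differ by
a sequence of the following operations: multiplying the three weights at
a vertex, or the two weights on an edge, by a common factor.

Consider the twisted boundary operator
\begin{equation}
A:\bbC^9\to\bbC^6,\qquad
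(Ap)_v=\sum_{h\text{ at }v}\epsilon_h\,t_h\,p\bigl(e(h)\bigr).
\label{defA}
\end{equation}
A linear relation among its rows is a function $y$ on the vertices with
$y_{\text{head}}\,t_{\text{head}}=y_{\text{tail}}\,t_{\text{tail}}$ along
every edge. Therefore, if $L\ne1$, the map $A$ is onto and its kernel $U$
is 3-dimensional.

We call a basis $u_1,u_2,u_3$ of $U$ {\em normalized} if
\[
\det(u_1,u_2,u_3,z_1,\dots,z_6)=1,
\]
where $Az_1,\dots,Az_6$ is the standard basis of $\bbC^6$. The
$3\times3$ minors of a normalized basis are then the complementary
$6\times6$ minors of $A$, up to signs which do not depend on $t$.

Now take a second system of weights $t'$, with local system $L'\ne1$,
kernel $U'$ and normalized basis $u'_1,u'_2,u'_3$. Multiplication edge by
edge is a linear map $U\otimes U'\to\bbC^9$, and the point is that its
source and target have {\em the same dimension}. We may therefore define
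\begin{equation}
F(\Gamma)=
\frac{\det\bigl(u_i(e)\,u'_j(e)\bigr)_{e,\,(i,j)}}{\prod_ht_h\,t'_h},
\label{defF}
\end{equation}
where the rows are indexed by the edges and the columns by the pairs
$(i,j)$ in lexicographic order.

\begin{Prop}
The number $F(\Gamma)$ depends only on $L$, on $L'$ and on the order of
the edges, in which it is alternating. It extends to a regular function
of $(L,L')$ on the whole of
$H^1(\Gamma;\bbC^\times)\times H^1(\Gamma;\bbC^\times)$.
\label{prop-F}
\end{Prop}

\begin{proof}
A change of basis of determinant $c$ in $U$, or in $U'$, multiplies the
numerator of \eqref{defF} by $c^3$. In particular the choice of the
normalized bases is immaterial.

If we reorder the vertices, reorder the edges or reverse an edge, the two
normalizations change by one and the same sign, and these changes cancel.
Reversing $e$ changes the signs of both $u_i(e)$ and $u'_j(e)$, and so
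leaves their product alone. What remains is the permutation of the rows
when the edges are reordered.

If the weights $t_h$ at a vertex are multiplied by $\lambda$, then $U$
does not change and $u_1\wedge u_2\wedge u_3$ is multiplied by $\lambda$.
Numerator and denominator are both multiplied by $\lambda^3$.

If the weights $t_h$ on an edge $e$ are multiplied by $\lambda$, a basis
of the new kernel is obtained by dividing each $u_i(e)$ by $\lambda$,
and to normalize it we need a change of basis of determinant $\lambda$.
The numerator is multiplied by $\lambda^{-1}\lambda^3$ and the
denominator by $\lambda^2$. The same applies to $t'$, and this proves the
first assertion.

Finally, the numerator is a polynomial in the $u_i$ and $u'_j$ which is
invariant under $SL_3\times SL_3$. By the first fundamental theorem of
invariant theory it is a polynomial in the $3\times3$ minors of the two
bases, and hence in $t$ and $t'$.
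\end{proof}

\begin{Prop}
The functions $F(\Gamma)$ satisfy the relation \eqref{ihx}.
\label{prop-ihx}
\end{Prop}

\begin{proof}
By continuity we may assume $L,L'\ne1$. Represent them by weights on
$\Gamma_0$, and in each $\Gamma_s$ give weight 1 to both halves of the
new edge $e_0$. The three denominators in \eqref{defF} are then equal.

Let $A_0:\bbC^8\to\bbC^5$ be the operator \eqref{defA} of $\Gamma_0$, and
let $U_0$ be its kernel. In $\Gamma_s$ list the tail of $e_0$ first, and
add its row to the row of the head of $e_0$. This brings $A$ to the form
\[
\begin{pmatrix}-1&*\\0&A_0\end{pmatrix}.
\]
So forgetting the coordinate $e_0$ identifies $U$ with $U_0$, and carries
normalized bases to normalized bases up to a sign which is independent of
the weights. The same sign appears for $U'$, and the two cancel.
We may therefore compute all three determinants with fixed bases of
$U_0$ and $U'_0$. The three matrices then differ only in their first row.

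Let $h_1,\dots,h_4$ be the half-edges at the 4-valent vertex. Define
linear forms on $U_0$ by
$x_a(p)=\epsilon_{h_a}t_{h_a}\,p(e(h_a))$, and similarly $x'_a$ on $U'_0$.
By the equation at this vertex,
\[
x_1+x_2+x_3+x_4=0,\qquad x'_1+x'_2+x'_3+x'_4=0.
\]
In the splitting which pairs $h_1$ with $h_b$, the first row is the
linear form $(x_1+x_b)\otimes(x'_1+x'_b)$ on $U_0\otimes U'_0$. Expanding,
and using the two equations above, we get
\begin{equation}
\sum_{b=2}^4(x_1+x_b)\otimes(x'_1+x'_b)=\sum_{a=1}^4x_a\otimes x'_a.
\label{stu}
\end{equation}
But $x_a\otimes x'_a$ is $t_{h_a}t'_{h_a}$ times the row of the edge
$e(h_a)$. Thus the sum of the three first rows is a linear combination of
the eight common rows, and the sum of the three determinants vanishes.
\end{proof}

\begin{Rem}
Identity \eqref{stu} is the polarized form of the relation among the
Mandelstam variables of a four-particle process. Solutions of the Jacobi
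identity which depend on momenta flowing through a graph are the
kinematic numerators of Bern, Carrasco and Johansson \cite{BCJ}. The
maximal minors of \eqref{defA} are those which occur in Forman's twisted
matrix-tree theorem \cite{F}.
\end{Rem}

From the two propositions we obtain the following
\begin{Cor}
For any $r_1,r_2\in\bbC$, substitute $L=e^{r_1\xi}$ and $L'=e^{-r_2\xi}$
in $F(\Gamma)$, where $\xi\in H^1(\Gamma;\bbC)$. Then the term of degree
$n$ in the Taylor expansion at $\xi=0$ is a polynomial weight.
\label{cor-W}
\end{Cor}
We will write $w_r$ for the linear function on $\cB_{4,n}$ which Lemma
\ref{lem-legs} associates to this weight.

\section{The necklaces}\label{sec-neck}
We now compute $F$ on the necklace. Direct all the edges the same way
around the ring, and read indices modulo 3. The simple edge $k_i$ enters
the $i$th double edge, whose strands are $c_i$ and $d_i$, and $k_{i+1}$
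leaves it. Put $t=a_i$ and $t'=b_i$ at the head of $d_i$, and let all
the other weights be 1.

\begin{Lem}
Up to an overall sign, the value of $F$ on the necklace is
\begin{equation}
\prod_{i=1}^3\frac{(1-a_i)(1-b_i)(a_i-b_i)}{a_i\,b_i}.
\label{Fneck}
\end{equation}
\label{lem-neck}
\end{Lem}

\begin{proof}
We may assume $a_i,b_i\ne1$. Write $x_i=p(k_i)$. The equations $Ap=0$
read
\[
p(c_i)+p(d_i)=x_i,\qquad p(c_i)+a_i\,p(d_i)=x_{i+1},
\]
so that $x_1,x_2,x_3$ are coordinates on $U$ and
\[
p(c_i)=\frac{x_{i+1}-a_ix_i}{1-a_i},\qquad
p(d_i)=\frac{x_i-x_{i+1}}{1-a_i}.
\]
In the same way we have coordinates $x'_i$ on $U'$.

Let us first use the bases dual to these coordinates. The row of $k_i$ is
$x_i\otimes x'_i$. Modulo these three rows, the rows of $c_i$ and $d_i$
involve only $x_i\otimes x'_{i+1}$ and $x_{i+1}\otimes x'_i$, with matrix
\[
-\frac1{(1-a_i)(1-b_i)}\begin{pmatrix}a_i&b_i\\1&1\end{pmatrix}.
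\]
The three pairs of columns are disjoint, and hence the determinant is
\[
\pm\prod_{i=1}^3\frac{a_i-b_i}{(1-a_i)^2(1-b_i)^2}.
\]

The minor of $A$ on the six columns $c_i,d_i$ is $\pm\prod_i(1-a_i)$.
Passing to normalized bases therefore multiplies the determinant by
$\pm\prod_i(1-a_i)^3(1-b_i)^3$. Since the denominator of \eqref{defF} is
$\prod_ia_ib_i$, the lemma follows.
\end{proof}

Put $r_3=-r_1-r_2$ and
\[
p_l=r_1^l+r_2^l+r_3^l.
\]
For $a=e^{r_1\xi}$ and $b=e^{-r_2\xi}$ we have
\begin{align*}
\frac{(1-a)(1-b)(a-b)}{ab}
&=\Bigl(a-\frac1a\Bigr)+\Bigl(\frac1b-b\Bigr)
+\Bigl(\frac ba-\frac ab\Bigr)\\
&=2\sum_{l\text{ odd}}p_l\,\frac{\xi^l}{l!},
\end{align*}
which is an {\em odd} function of $\xi$. Combining this with
\eqref{defw} and \eqref{Fneck}, we find
\begin{equation}
w_r\bigl(N(i,j,k)\bigr)=\pm8\,p_i\,p_j\,p_k
\qquad\text{for $i,j,k$ odd,}
\label{value}
\end{equation}
with a sign which does not depend on $r$.

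It remains to see that enough of these polynomials in $r_1,r_2$ are
linearly independent.

\begin{Lem}
Let $m>0$ be even. The products $p_ip_j$, with $i$ and $j$ odd and
$i+j=m$, span a space of dimension at least $\lfloor m/6\rfloor$.
\label{lem-rank}
\end{Lem}

\begin{proof}
Let $P$ be the space of homogeneous polynomials of degree $m$ in
$r_1,r_2$. The symmetric group $S_3$ acts on it by permuting
$r_1,r_2,r_3$. The invariants are the polynomials in $p_2$ and $p_3$, so
that $\dim P^{S_3}=\lfloor m/6\rfloor+1$. Let $\Sigma:P\to P^{S_3}$
denote summation over the group.

Let $P^-$ be the span of the monomials $r_1^ir_2^j$ with $i$ and $j$ odd.
It is the $(-1)$-eigenspace of the reflection
$\rho:(r_1,r_2)\mapsto(r_1,-r_2)$. We claim that $\Sigma(P^-)=P^{S_3}$.

Otherwise there would be a nonzero $S_3$-invariant linear function on $P$
which vanishes on $P^-$, and which is therefore invariant under $\rho$ as
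well. Now the transposition $r_2\leftrightarrow r_3$ followed by $\rho$
is the shear $(r_1,r_2)\mapsto(r_1,r_1+r_2)$, and conjugating by
$r_1\leftrightarrow r_2$ gives the opposite shear. These generate
$SL_2(\bbZ)$, which is Zariski dense in $SL_2(\bbC)$. Since $P$ is a
nontrivial irreducible representation of the latter group, there is no
such linear function, and the claim is proved.

Finally $p_ip_j=p_m+\Sigma(r_1^ir_2^j)$. So our products, together with
the single polynomial $p_m$, span $P^{S_3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
For $r_1=r_2=1$ and $l$ odd we have $p_l=2-2^l$, which is nonzero when
$l\ge3$. The first assertion therefore follows from \eqref{value}.

For the second, consider the linear map which sends $D\in\cB_{4,n}$ to
the polynomial $(r_1,r_2)\mapsto w_r(D)$. By \eqref{value} its image
contains $p_3\,p_i\,p_j$ for all odd $i,j$ with $i+j=n-3$. Since
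$p_3\ne0$, Lemma \ref{lem-rank} gives \eqref{bound}.
\end{proof}

To draw a topological conclusion, let $\Emb(D^m,D^d)$ be the homotopy
fiber of the inclusion of the space of embeddings $D^m\to D^d$, standard
near the boundary, into the corresponding space of immersions. By a
theorem of Arone and Turchin \cite{AT}, extended to all $d-m\ge3$ by
Fresse, Turchin and Willwacher \cite{FTW}, its rational homotopy groups
are the homology groups of the hairy graph complex. This complex is
spanned by the connected graphs with at least one leg whose other
vertices have valence at least three, and its differential splits
vertices. An edge has degree $d-1$, a univalent vertex degree $-m$, and
any other vertex degree $-d$.

If $m$ and $d$ are even, only the edges are odd. The homology carried by
the unitrivalent graphs of loop order $g$ with $n$ legs is then the
rational form of $\cB_{g,n}$, and it lies in degree
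$(g-1)(d-3)+n(d-m-2)$. Hence we get the following
\begin{Cor}
Let $m\ge2$ and $d\ge m+4$ be even, and let $n\ge9$ be odd. Then the
necklaces with $n$ legs span a subspace of dimension at least
$\lfloor(n-3)/6\rfloor$ in
\[
\pi_{3(d-3)+n(d-m-2)}\,\Emb(D^m,D^d)\otimes\bbQ.
\]
\label{cor-emb}
\end{Cor}

\section{Discussion}\label{sec-disc}
The construction rests on a numerical coincidence. In loop order $g$ the
space $U\otimes U'$ has dimension $(g-1)^2$, a trivalent graph has
$3(g-1)$ edges, and the two numbers agree only for $g=4$. We therefore
have nothing to say about \eqref{odd} for $g\ge6$. Nor have we proved
that the bound \eqref{bound} is sharp.

It is also easy to see why the determinant does not contradict
Kuperberg's theorem. A normalized basis of $U$ depends on the order of
the vertices and on the order and the directions of the edges, and these
choices together amount to an orientation of $H_1(\Gamma)$. Each of the
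two normalizations enters \eqref{defF} to the third power. Had the total
exponent been odd, we would have obtained a weight system for classical
knots. As it is six, we obtain one for even dimensions.

Still, the example shows that the vanishing at four loops in the
classical case is a property of the signs, and cannot be proved by an
argument which treats the two conventions alike. It would be interesting
to know whether some other determinant of twisted cycles has an odd total
exponent and is not invariant under $L\mapsto L^{-1}$.

\end{document}
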